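\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage[breaklinks,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}

\title[Liouville theorem for quasi-harmonic spheres]
{A short proof of the Liouville theorem for quasi-harmonic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Sun showed that a manifold with a convex supporting covering contains
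no quasi-harmonic sphere with relatively compact image. We give a short proof
of this theorem and of its version for ancient harmonic map heat flows. The
proof involves only smooth solutions and needs no estimate for a
quasi-harmonic sphere at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Riemannian manifold and $m>2$. A \emph{quasi-harmonic sphere}, in
the sense of Lin and Wang \cite{LW}, is a nonconstant smooth map $v:\R^m\to N$
with
\begin{equation}\label{eq:qhs}
 \tau(v)=\frac12x\cdot\dif v,\qquad
 \int_{\R^m}\abs{\dif v}^2e^{-\abs x^2/4}\dif x<\infty .
\end{equation}

Together with harmonic spheres, these maps are the obstructions to regularity
of the harmonic map heat flow \cite{LW}. Ding and Lin \cite{DL} extended the
existence theorem of Eells and Sampson \cite{ES} to targets whose universal
covering has a strictly convex function of quadratic growth. Quasi-harmonic
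spheres were ruled out under polynomial growth by Li and Zhu \cite{LZ} (see
also \cite{LY}), and under a growth condition of exponential type by Li and
Sun \cite{LS16}. Recently Li and Sun \cite{LS} dispensed with growth
conditions altogether for maps with relatively compact image.

As in \cite{JXY}, a manifold is \emph{convex supporting} if near each of its
compact subsets there is a $C^2$ function with positive definite Hessian. The
purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem~1.1]{LS}}]\label{thm:shrinker}
Let $\pi:\widetilde N\to N$ be a Riemannian covering with $\widetilde N$
convex supporting. Then no quasi-harmonic sphere in $N$ has relatively compact
image.
\end{theorem}

Completeness is not assumed. As in \cite{LS}, the theorem is a special case of
a statement about ancient solutions of the harmonic map heat flow. Write
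\[
 G_r(x)=(4\pi r^2)^{-m/2}e^{-\abs x^2/(4r^2)}.
\]

\begin{theorem}[{\cite[Theorem~1.2]{LS}}]\label{thm:ancient}
Let $N$ be as in Theorem~\ref{thm:shrinker}, let $K\subset N$ be compact and
let $m\ge2$. A smooth solution $u:\R^m\times(-\infty,0)\to K$ of
$\partial_tu=\tau(u)$ is constant provided that
\begin{equation}\label{eq:bound}
 \Lambda:=\sup_{t<0}\,(-t)\int_{\R^m}\abs{\dif u(x,t)}^2G_{\sqrt{-t}}(x)\dif x
 <\infty .
\end{equation}
\end{theorem}

The proof in \cite{LS} passes to weak solutions and uses the strong
compactness, regularity and dimension reduction arguments of \cite{LW} to find
a quasi-harmonic sphere of least dimension. A second blow-up, a decay
estimate, a weighted radial estimate and a completeness argument then show
that the lift of this sphere has relatively compact image.

We instead choose a \emph{sequence of smooth flows} with unbounded gradient
and as many asymptotic translation symmetries as possible. Away from the
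subspace $V$ of these symmetries it converges smoothly, up to and including
the final time. By symmetry the lift of the limit takes all its values on a
compact set, so the limit is locally constant by the maximum principle. The
energy must then concentrate uniformly along $V$, and this produces a harmonic
two-sphere, which is impossible. No result of \cite{LS} or \cite{LW} is used.
The analytic input consists of the four classical facts listed in
Section~\ref{sec:local}.

Several ideas are borrowed. Maximizing the symmetries is Federer's dimension
reduction \cite{F}; for the heat flow see \cite{LW}, and \cite{CHN} for a
version with approximate symmetries. That dimension reduction at the final
time leads to a compact lift is the insight of \cite{LS}. The two-sphere is
extracted by the method of Lin \cite{Lin} and Lin and Wang \cite{LW}, which
becomes short here because the concentration set is a plane. The use of convex
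functions goes back to Gordon \cite{G}.

\section{Local estimates}\label{sec:local}

Let $\HH=\R^m\times(-\infty,0]$. Its interior is $\HH^\circ$, and
$L^2_{\rm loc}$ always means $L^2_{\rm loc}(\HH^\circ)$. A \emph{flow} is a
smooth solution of $\partial_tu=\tau(u)$ with values in $K$. We write $\dif u$
for the spatial differential and $\partial_\xi u$ for the derivative in a
space-time direction $\xi\in\R^{m+1}$. Put
\begin{gather*}
 \delta_r(x,t)=(rx,r^2t),\qquad u_{X,r}(Y)=u(X+\delta_rY),\qquad
 Zu=x\cdot\dif u+2t\,\partial_tu,\\
 \norm{(x,t)}=\max\{\abs x,\abs t^{1/2}\},\qquad
 P_r=\set{X\in\HH:\norm X\le r},
\end{gather*}
and, for $X=(a,T)$ and $s>0$,
\[
 \Phi_u(X,s)=s\int_{\R^m}\abs{\dif u(x,T-s)}^2G_{\sqrt s}(x-a)\dif x .
\]
If $u$ is a flow, so is $u_{X,r}$, and
$\Phi_{u_{X,r}}(Y,s)=\Phi_u(X+\delta_rY,r^2s)$.

We use the following facts.
\begin{enumerate}[(a)]
\item \emph{Interior estimates} (linear $L^p$ and Schauder theory
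\cite{Lieb}). For flows on $P_r$ with $\abs{\dif u}\le M$, each derivative is
bounded on $P_{r/2}$ independently of the flow. Hence flows with locally
uniformly bounded gradients on a relatively open set $\Omega\subset\HH$
subconverge smoothly on compact subsets of $\Omega$.
\item \emph{Strong maximum principle} \cite{Lieb}. Let $U\subset\R^m$ be open
and connected. If $f\in C^2(U\times(t_1,t_0])$ satisfies
$(\Delta-\partial_t)f\ge0$ and attains its maximum on $U\times\set{t_0}$, then
$f$ is constant.
\item \emph{Maximal inequality} \cite[Chapter~I, \S3]{Stein}. For
$p=(y,t)\in\R^{m-2}\times\R$ let $Q_r(p)=B_r(y)\times(t-r^2,t+r^2)$. If
$g\in L^1$ and $\lambda>0$, the set of $p$ with
$\sup_{r>0}r^{-m}\int_{Q_r(p)}\abs g>\lambda$ has measure at most
$C_m\norm g_{L^1}/\lambda$.
\item \emph{Removable singularities} \cite[Theorem~3.6]{SU}. A harmonic map
$\R^2\to K$ of finite energy extends to a smooth harmonic map
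$\mathbb S^2\to K$.
\end{enumerate}
Facts (a) and (d) are usually stated for closed targets. They apply here
because a neighborhood of $K$ is isometric to an open subset of a closed
manifold, obtained by doubling a larger compact domain. Lifts and homotopies
always refer to $N$ itself.

The first proposition is a form of Struwe's monotonicity formula
\cite{Struwe} in which the center may move. Formulas of this type are due to
Zhu \cite[Theorem~4.2]{Zhu}. We prove the version that we need.

\begin{prop}\label{prop:mono}
Let $u$ be a flow on $\R^m\times(-\infty,T)$ and let $a,b\in\R^m$. If
$\theta(s)=\Phi_u((a+sb,T),s)$ is locally bounded on $(0,\infty)$, then
$e^{\abs b^2s}\theta(s)$ is nondecreasing. If in addition $a=b=0$ and $T=0$,
then
\begin{equation}\label{eq:dissipation}
 \int_{-\infty}^0\int_{\R^m}\frac{\abs{Zu}^2}{4\abs t}\,G_{\sqrt{-t}}
 \dif x\dif t\le\sup_{s>0}\theta(s).
\end{equation}
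\end{prop}

\begin{proof}
Set $w(y,s)=u(a+sb+\sqrt s\,y,\,T-s)$ and $F=\tau(w)-\frac12y\cdot\dif w$.
Then
\[
 \theta(s)=\int\abs{\dif w}^2G_1\dif y,\qquad
 s\,\partial_sw=-F+\sqrt s\;b\cdot\dif w .
\]
Take $\eta\in C_c^\infty(\R^m)$ with $0\le\eta\le1$, $\eta=1$ on $B_R$ and
$\abs{\nabla\eta}\le1/R$, and let
$\theta_R(s)=\int\eta^2\abs{\dif w}^2G_1\dif y$. Integration by parts gives
\[
 s\,\theta_R'=2\int\hin{\eta F-\sqrt s\,\eta\,b\cdot\dif w}
 {\eta F+2\nabla\eta\cdot\dif w}G_1\dif y .
\]
Since $2\hin{\alpha+\beta}{\alpha+\gamma}
=\abs{\alpha+\beta+\gamma}^2+\abs\alpha^2-\abs\beta^2-\abs\gamma^2$, we get
\[
 \theta_R'+\abs b^2\theta_R\ge\frac1s\int_{B_R}\abs F^2G_1\dif y
 -\frac{4\theta}{sR^2}.
\]
Multiply by $e^{\abs b^2s}$, integrate over a compact interval of
$(0,\infty)$ and let $R\to\infty$. This proves both assertions, because
$F=-\frac12Zu$ when $a=b=0$ and $T=0$.
\end{proof}

\begin{cor}\label{cor:centers}
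If a flow $u$ on $\HH^\circ$ satisfies \eqref{eq:bound}, then
$\Phi_u(X,s)\le\Lambda$ for all $X\in\HH^\circ$ and $s>0$.
\end{cor}

\begin{proof}
Let $X=(a,T)$ with $T<0$. By the Cauchy--Schwarz inequality,
$\frac{\abs x^2}{s+\abs T}\le\frac{\abs{x-a}^2}s+\frac{\abs a^2}{\abs T}$.
Comparing $G_{\sqrt s}(x-a)$ with $G_{\sqrt{s+\abs T}}(x)$ therefore gives
\[
 \Phi_u((a,T),s)\le(1+\abs T/s)^{m/2-1}e^{\abs a^2/(4\abs T)}\Lambda .
\]
So Proposition~\ref{prop:mono} applies. Move the center at constant speed from
$a$ at scale $s$ to $0$ at scale $S>s$. Then
\[
 \Phi_u((a,T),s)\le e^{\abs a^2/(S-s)}\Phi_u((0,T),S)
 \le e^{\abs a^2/(S-s)}(1+\abs T/S)^{m/2-1}\Lambda ,
\]
and we let $S\to\infty$.
\end{proof}

Given $\Lambda<\infty$, let $\A$ be the class of flows $u$ on the closed
half-space $\HH$ such that $\Phi_u(X,s)\le\Lambda$ for all $X\in\HH$ and
$s>0$. It is preserved by $u\mapsto u_{X,r}$ for $X\in\HH$ and $r>0$. The
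bound on $\Phi_u(0,\cdot)$, the estimate \eqref{eq:dissipation} and the
identity $2t\,\partial_tu=Zu-x\cdot\dif u$ give, for every compact
$D\subset\HH^\circ$,
\begin{equation}\label{eq:H1}
 \sup_{u\in\A}\int_D\left(\abs{\dif u}^2+\abs{\partial_tu}^2\right)<\infty .
\end{equation}

Next comes the $\varepsilon$-regularity theorem of \cite{Struwe} for the class
$\A$, proved by the point selection of Schoen \cite{Schoen}.

\begin{prop}\label{prop:eps}
There are $\varepsilon>0$ and $0\le\phi\in C_c^\infty(\HH^\circ)$ such that
every $u\in\A$ with $\abs{\dif u(0)}\ge2$ satisfies
\[
 E(u):=\int\phi\abs{\dif u}^2\dif x\dif t\ge\varepsilon .
\]
\end{prop}

\begin{proof}
The constants $\sigma,c,R>0$ below do not depend on $u$. Let $X=(a,T)$
maximize $(1-\norm X)\abs{\dif u(X)}$ over $P_1$, and put
$r=1/\abs{\dif u(X)}$. Then $r\le(1-\norm X)/2$, so $w=u_{X,r}$ satisfies
$\abs{\dif w(0)}=1$ and $\abs{\dif w}\le2$ on $P_1$. By (a),
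$\abs{\dif w}\ge1/2$ on $P_\sigma$ for some $\sigma<1$. Thus
$\Phi_u(X,r^2\sigma^2)=\Phi_w(0,\sigma^2)\ge c$. For $-3\le t\le-2$ we have
$1\le T-t\le3$, and Proposition~\ref{prop:mono} gives
\[
 c\le\Phi_u(X,T-t)\le\int_{\R^m}\abs{\dif u(x,t)}^2e^{-\abs{x-a}^2/12}\dif x .
\]
Since $\Phi_u((b,t+1),1)\le\Lambda$ for all $b$, the energy of $u(\cdot,t)$ on
any unit ball is at most $C_m\Lambda$. As $\abs a\le1$, the complement of a
large ball $B_R$ contributes at most $c/2$ to the last integral. Take
$\varepsilon=c/2$ and any $\phi\ge0$ equal to $1$ on $B_R\times[-3,-2]$.
\end{proof}

\begin{prop}\label{prop:measure}
Every sequence $u_i\in\A$ has a subsequence for which
$\abs{\dif u_i}^2\dif x\dif t$ converges weakly to a Radon measure $\mu$ on
$\HH^\circ$. Along it, for each $r>0$,
\begin{equation}\label{eq:Elimit}
 E\big((u_i)_{X,r}\big)\to
 r^{-m}\int\phi\big(\delta_r^{-1}(Y-X)\big)\dif\mu(Y)
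\end{equation}
locally uniformly in $X\in\HH$. If $\partial_\xi u_i\to0$ in $L^2_{\rm loc}$,
then $\partial_\xi\mu=0$ as a distribution.
\end{prop}

\begin{proof}
The subsequence exists by \eqref{eq:H1}. After a change of variables,
\eqref{eq:Elimit} is weak convergence tested on a family of functions that is
compact when $X$ ranges over a compact set. Finally, for
$\psi\in C_c^\infty(\HH^\circ)$, integration by parts and the equation give
\[
 \int\partial_\xi\psi\abs{\dif u_i}^2
 =-2\int\psi\hin{\nabla\partial_\xi u_i}{\dif u_i}
 =2\int\hin{\partial_\xi u_i}{\psi\,\partial_tu_i+\nabla\psi\cdot\dif u_i},
\]
which tends to zero by \eqref{eq:H1}.
\end{proof}

\section{A most symmetric blow-up sequence}

\begin{lem}\label{lem:main}
If $N$ has a convex supporting Riemannian covering $\widetilde N$, then
\[
 \sup_{u\in\A}\abs{\dif u(0)}<\infty .
\]
\end{lem}

\begin{proof}
Consider subspaces $V\subset\R^m\times\R$ of the form $W\times\set0$ or
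$W\times\R$, where $W$ is a linear subspace of $\R^m$. Call a sequence
$u_i\in\A$ a \emph{$V$-sequence} if
\[
 \abs{\dif u_i(0)}\to\infty,\qquad
 \partial_\xi u_i\to0\ \text{ in }L^2_{\rm loc}\ \text{ for every }\xi\in V.
\]
Suppose the lemma is false. Then a $\set0$-sequence exists. Fix $V$ of the
largest dimension for which there is a $V$-sequence $u_i$. We pass to
subsequences without changing notation.

Since $\delta_rV=V$, rescaling by a fixed factor $r>0$ has the following
property:
\begin{equation}\label{eq:rescale}
 \begin{gathered}
 \text{if $X_i\in\HH$ is bounded and $\abs{\dif u_i(X_i)}\to\infty$,}\\
 \text{then $(u_i)_{X_i,r}$ is again a $V$-sequence.}
 \end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 1. Gradient bounds away from $V$.}

We first arrange that
\begin{equation}\label{eq:selfsimilar}
 Zu_i\to0\quad\text{in }L^2_{\rm loc}.
\end{equation}
For an integer $j\ge2$, let $I_j(u)$ be the integral in
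\eqref{eq:dissipation} restricted to $1/j<\abs t<j$. Then $I_j(u_{0,j^k})$ is
the integral for $u$ restricted to $j^{2k-1}<\abs t<j^{2k+1}$. These intervals
are disjoint, so there is $k\in\set{1,\dots,j}$ such that
$I_j((u_i)_{0,j^k})\le\Lambda/j$ for infinitely many $i$. Choose such an
$i=i(j)$ sufficiently large. By \eqref{eq:rescale}, the resulting maps form a
$V$-sequence indexed by $j$, and it satisfies \eqref{eq:selfsimilar}. We
rename it $u_i$.

We claim that $\abs{\dif u_i}$ is uniformly bounded on each compact subset of
\[
 \Omega=\HH\setminus V .
\]
Such a subset may meet $\set{t=0}$. If the claim fails, then
$\abs{\dif u_i(X_i)}\to\infty$ for some points
$X_i=(a_i,T_i)\to(a,T)\in\Omega$. Fix $0<r<1$ and put
$\widehat u_i=(u_i)_{X_i,r}$. This is a $V$-sequence by \eqref{eq:rescale},
and \eqref{eq:selfsimilar} gives
\begin{equation}\label{eq:split}
 Z\widehat u_i+r^{-1}a_i\cdot\dif\widehat u_i+2r^{-2}T_i\,\partial_t\widehat u_i
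 =(Zu_i)(X_i+\delta_r\,\cdot\,)\to0\quad\text{in }L^2_{\rm loc}.
\end{equation}
By \eqref{eq:H1} we may replace $(a_i,T_i)$ by $(a,T)$ on the left.

If $(0,T)\notin V$, put $\zeta=(0,2T)$ and multiply \eqref{eq:split} by $r^2$.
If $(0,T)\in V$, the third term in \eqref{eq:split} tends to zero; put
$\zeta=(a,0)$ and multiply by $r$. In both cases $\zeta\notin V$, and
\eqref{eq:H1} yields
\[
 \limsup_{i\to\infty}\norm{\partial_\zeta\widehat u_i}_{L^2(D)}\le C_D\,r
\]
for every compact $D\subset\HH^\circ$, with $C_D$ independent of $r$. Taking
$r=1/j$ and $i=i(j)$ sufficiently large, we obtain a $(V+\R\zeta)$-sequence.
The subspace $V+\R\zeta$ has the required form, so this contradicts the choice
of $V$.

\medskip
\noindent\textbf{Step 2. Vanishing of the energy away from $V$.}

By Step~1 and (a), $u_i$ converges smoothly on compact subsets of $\Omega$ to
a flow $u_\infty$, with $Zu_\infty=0$ and $\partial_\xi u_\infty=0$ for
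$\xi\in V$. If $\gamma$ is a loop in $\Omega$, then $u_\infty\circ\gamma$ is
homotopic to $u_i\circ\gamma$ for large $i$. The latter is contractible
because $u_i$ is defined on all of $\HH$. Hence $u_\infty$ has a lift
$\widetilde u:\Omega\to\widetilde N$.

The lift is constant along segments in $\Omega$ parallel to $V$ and along the
curves $r\mapsto\delta_rX$. Projecting onto $V^\perp$ and then dilating joins
each point of $\Omega$ by such paths to the compact set
\[
 \Sigma=\set{X\in\HH\cap V^\perp:\norm X=1}\subset\Omega .
\]
Thus $\widetilde u(\Omega)=\widetilde u(\Sigma)$ is compact. Choose a $C^2$
function $\rho$ with $\widetilde\nabla^2\rho>0$ near this set. Then
$f=\rho\circ\widetilde u$ satisfies
\begin{equation}\label{eq:subcaloric}
 (\Delta-\partial_t)f=\sum_{k=1}^m
 \widetilde\nabla^2\rho(\partial_k\widetilde u,\partial_k\widetilde u)\ge0 .
\end{equation}

Let $\Omega'$ be a component of $\Omega$. Then
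$\Omega'\cap\HH^\circ=U\times(-\infty,0)$, where $U$ is $\R^m$ or a component
of $\R^m\setminus W$. Since $\Sigma\cap\Omega'$ is compact, $f|_{\Omega'}$
attains its maximum at some point $(x_0,t_0)$. By (b) in a small backward
cylinder at this point, we may take $t_0<0$. By (b) again, $f$ is constant on
$U\times(-\infty,t_0]$, and so on $\Omega'$ by dilation invariance and
continuity. Now \eqref{eq:subcaloric} gives $\dif u_\infty=0$. Therefore
\begin{equation}\label{eq:vanish}
 \dif u_i\to0\quad\text{locally uniformly on }\HH\setminus V .
\end{equation}

\medskip
\noindent\textbf{Step 3. The codimension of $V$.}

Let $\mu$ be the limit measure of Proposition~\ref{prop:measure}. As
$\abs{\dif u_i(0)}\to\infty$, Proposition~\ref{prop:eps} gives
\begin{equation}\label{eq:lower}
 \lim_{i\to\infty}E\big((u_i)_{0,r}\big)\ge\varepsilon
 \qquad\text{for every }r>0 .
\end{equation}
In particular $\mu\ne0$. By \eqref{eq:vanish}, $\mu$ is supported in
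$V\cap\HH^\circ$. This set is therefore nonempty, which means that
$V=W\times\R$. Since $\partial_\xi\mu=0$ for all $\xi\in V$, the measure $\mu$
is a constant multiple of Lebesgue measure on $V\cap\HH^\circ$. So
\eqref{eq:Elimit} reads
\begin{equation}\label{eq:onV}
 E\big((u_i)_{p,r}\big)\to r^{\dim W+2-m}\int\phi\dif\mu
 \quad\text{locally uniformly in }p\in V\cap\HH .
\end{equation}
Because \eqref{eq:lower} holds for both small and large $r$, we conclude that
$\dim W=m-2$ and that the limit in \eqref{eq:onV} is at least $\varepsilon$.

\medskip
\noindent\textbf{Step 4. Extraction of a harmonic two-sphere.}

Write points of $\R^{m+1}$ as $p+z$, where $p=(y,t)\in V\cong\R^{m-2}\times\R$
and $z\in V^\perp\cong\R^2$. Let $p_*=(0,-5)\in V$. The functions
\[
 g_i(p)=\int_{\abs z\le1}
 \left(\abs{\nabla_yu_i}^2+\abs{\partial_tu_i}^2\right)(p+z)\dif z
\]
tend to zero in $L^1(Q_2(p_*))$. By (c) there are points $p_i\in Q_1(p_*)$
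with
\begin{equation}\label{eq:maximal}
 \sup_{0<r\le1}r^{-m}\int_{Q_r(p_i)}g_i\to0 .
\end{equation}
Put
\[
 e_i(r)=\max_{\abs z\le1}E\big((u_i)_{p_i+z,r}\big).
\]
For fixed $i$, this function is continuous and tends to zero as $r\to0$, since
$u_i$ is smooth. For fixed $r$, Step~3 gives
$\liminf_ie_i(r)\ge\varepsilon$. Hence for large $i$ there are $r_i\to0$ with
$e_i(r_i)=\varepsilon/2$. Let $z_i$ attain this maximum. By
\eqref{eq:vanish}, $z_i\to0$. The flows $w_i=(u_i)_{p_i+z_i,r_i}\in\A$ thus
satisfy
\begin{equation}\label{eq:normalized}
 E(w_i)=\frac\varepsilon2,\qquad
 \limsup_{i\to\infty}E\big((w_i)_{z,1}\big)\le\frac\varepsilon2
 \quad\text{for every }z\in V^\perp .
\end{equation}
Moreover, for every $R>0$ and large $i$, \eqref{eq:maximal} gives
\begin{equation}\label{eq:invariant}
 \int_{P_R}\left(\abs{\nabla_yw_i}^2+\abs{\partial_tw_i}^2\right)
 \le r_i^{-m}\int_{Q_{Rr_i}(p_i)}g_i\to0 .
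\end{equation}

Apply Proposition~\ref{prop:measure} to $w_i$. The functions
$X\mapsto E((w_i)_{X,1})$ converge locally uniformly on $\HH$, and by
\eqref{eq:invariant} their limit is constant in the directions of $V$. By
\eqref{eq:normalized} it is at most $\varepsilon/2$ everywhere.
Proposition~\ref{prop:eps} now shows that on each compact subset of $\HH$ we
have $\abs{\dif w_i}<2$ for large $i$. By (a), $w_i$ converges smoothly to a
flow $w$. By \eqref{eq:invariant}, $w=w(z)$ is a harmonic map $\R^2\to K$, and
it is nonconstant because $E(w)=\varepsilon/2$. Fatou's lemma gives
\[
 \frac1{4\pi}\int_{\R^2}\abs{\dif w}^2e^{-\abs z^2/(4s)}\dif z
 =\Phi_w(0,s)\le\Lambda\qquad(s>0),
\]
so $w$ has finite energy.

By (d), $w$ extends to a harmonic map on $\mathbb S^2$, which lifts to
$\widetilde w:\mathbb S^2\to\widetilde N$. Choose a $C^2$ function $\rho$ with
$\widetilde\nabla^2\rho>0$ near $\widetilde w(\mathbb S^2)$. Then
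\[
 0=\int_{\mathbb S^2}\Delta(\rho\circ\widetilde w)
 =\int_{\mathbb S^2}\operatorname{tr}
 \widetilde\nabla^2\rho(\dif\widetilde w,\dif\widetilde w)>0 ,
\]
a contradiction.
\end{proof}

The theorem for ancient flows follows by scaling.

\begin{proof}[Proof of Theorem~\ref{thm:ancient}]
Let $X\in\HH^\circ$. By Corollary~\ref{cor:centers}, $u_{X,r}\in\A$ for every
$r>0$. Lemma~\ref{lem:main} bounds $r\abs{\dif u(X)}=\abs{\dif u_{X,r}(0)}$
independently of $r$. Hence $\dif u\equiv0$, and then
$\partial_tu=\tau(u)\equiv0$.
\end{proof}

It remains to specialize to self-similar flows.

\begin{proof}[Proof of Theorem~\ref{thm:shrinker}]
Suppose that $v$ satisfies \eqref{eq:qhs} and that $K=\overline{v(\R^m)}$ is
compact. Then $u(x,t)=v(x/\sqrt{-t})$ is a flow on $\HH^\circ$, and
\eqref{eq:bound} holds with $\Lambda=\int\abs{\dif v}^2G_1\dif x$. By
Theorem~\ref{thm:ancient}, $v=u(\cdot,-1)$ is constant.
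\end{proof}

\end{document}
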